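\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$p$-Adic scaling functions]
{$p$-Adic scaling functions and partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42C40; Secondary 43A70, 11S80}
\keywords{$p$-adic multiresolution analysis; refinable functions;
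partition of unity.}

\begin{abstract}
Albeverio, Evdokimov and Skopina characterised the test functions that
generate a $p$-adic multiresolution analysis (MRA), and showed that the
orthogonal ones are $1$-periodic and generate only the Haar MRA. We give
short proofs of both results from one observation: if a scaling function
is supported in a disc, then finitely many of its shifts reproduce the
characteristic function of that disc. The proofs apply to all compactly
supported functions in $L^2(\Q_p)$. Local constancy and nonvanishing of
the integral become conclusions instead of hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

On the real line, the multiresolution analysis (MRA) of Mallat and
Meyer~\cite{Ma}, \cite{Me} produces many essentially different orthogonal
wavelet bases with compact support. Over the field $\Q_p$ the supply is
much smaller. Kozyrev~\cite{Ko} constructed a $p$-adic counterpart of the
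Haar basis, and Shelkovich and Skopina~\cite{SS} introduced $p$-adic MRAs,
the basic example being the Haar MRA. Further orthogonal scaling
functions, all $1$-periodic, were found by Khrennikov, Shelkovich and
Skopina~\cite{KSS}. Albeverio, Evdokimov and Skopina~\cite{AES} then gave a
criterion for a test function to generate a MRA, and deduced that an
orthogonal scaling test function always generates the Haar MRA. Later,
Evdokimov and Skopina~\cite{ES} showed that every orthogonal wavelet basis
of band-limited functions is a modification of the Haar basis, and King
and Skopina~\cite{KS} proved that dual MRAs generated by test functions
both coincide with the Haar MRA.

The argument of~\cite{AES} starts from the inclusion $V_0\subset V_1$. It
writes $\widehat\phi$ as an infinite product of masks and counts the zeros
of this product, with two cases according to the degree of the mask.
Density is obtained from Wiener's theorem on invariant subspaces. The
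orthogonal case requires, in addition, a lemma on Vandermonde systems with
real solutions and the description of periodic scaling functions
from~\cite{KSS}.

In this note we start from the density axiom instead, and none of those
tools is needed. If a scaling function $\phi$ is supported in the disc
$B_N$ of radius $p^N$, then the distance from the characteristic function
$\one_{B_N}$ to $V_j$ is the same for all $j\ge0$. So it is zero, and
\begin{equation}\label{unity}
\one_{B_N}(x)=\sum_{k=0}^{p^N-1}q_k\,\phi\Big(x-\frac{k}{p^N}\Big),
\qquad q_k\in\C.
\end{equation}
The left-hand side does not change under the shift by $p^{-N}$. Hence a
nonzero polynomial of degree at most $p^N$ in this shift annihilates
$\phi$, which is the hard direction of the criterion (Theorem~\ref{crit}).
If $\phi$ is orthogonal, then all the $q_k$ are equal, and the same
relation telescopes to $\phi(x-1)=\phi(x)$ (Theorem~\ref{orth}). The two
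theorems are proved independently of each other. They contain
Theorems~3.11, 4.3 and~4.5 of~\cite{AES} (we follow the numbering of
arXiv:0810.1147). The wavelet frames of~\cite{AES} are not discussed here.

Several ingredients are borrowed. The link between density of scaled
spaces and partitions of unity is classical in real approximation theory;
see de~Boor and DeVore~\cite{BD}. The splitting into discs in
Lemma~\ref{blocks} is used in~\cite[Proposition~3.1 and Theorem~5.2]{AES},
and the interpolation step in the sufficiency part of Theorem~\ref{crit}
is that of~\cite[Theorem~3.8]{AES}. Wavelet systems are tested against
characteristic functions of discs in~\cite{ES}, in order to bound the
number of wavelets. What is new here, as far as we know, is the derivation
of the two theorems from~\eqref{unity}.

Let us fix the notation; the facts in the rest of this section are
standard (see~\cite{VVZ}). For $\gamma\in\Z$ put
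$B_\gamma=\{x\in\Q_p:|x|_p\le p^\gamma\}$. This is an additive subgroup of
Haar measure $p^\gamma$. The set
$$
I_p=\{k/p^m:\ m=0,1,\dots,\ \ k=0,\dots,p^m-1\}
$$
contains exactly one point of each coset of $B_0$, so $p^{-N}I_p$ contains
exactly one point of each coset of $B_N$. Functions that agree almost
everywhere are identified, and $\cD$ is the space of test functions, that
is, locally constant functions with compact support.

The character $\chi_p(x)=e^{2\pi i\{x\}_p}$, where $\{x\}_p\in I_p$
represents the coset $x+B_0$, has kernel $B_0$. The Fourier transform
$\widehat f(\xi)=\int\chi_p(\xi x)f(x)\,dx$ extends to a unitary operator
on $L^2(\Q_p)$. It takes $f(\cdot-a)$ to $\chi_p(a\xi)\widehat f(\xi)$ and
$f(p^{-j}\cdot)$ to $p^{-j}\widehat f(p^j\xi)$. One of the functions $f$,
$\widehat f$ vanishes outside $B_\gamma$ if and only if the other is
constant on the cosets of $B_{-\gamma}$. Finally, on any coset $D$ of
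$B_{-N}$ the characters $\chi_p(c\xi)$, $c\in p^{-N}I_p$, form an
orthogonal basis of $L^2(D)$.

\section{Multiresolution analysis}

\begin{definition}[\cite{SS}, \cite{AES}]\label{mra}
Closed subspaces $V_j\subset L^2(\Q_p)$, $j\in\Z$, form a \emph{MRA} with
\emph{scaling function} $\phi$ if

(a) $V_j\subset V_{j+1}$ for every $j$;

(b) the union of the $V_j$ is dense in $L^2(\Q_p)$;

(c) the intersection of the $V_j$ is $\{0\}$;

(d) the map $f\mapsto f(p^{-1}\cdot)$ takes $V_j$ onto $V_{j+1}$ for
every $j$;

(e) $V_0$ is the closed linear span of the shifts $\phi(\cdot-a)$,
$a\in I_p$.

\noindent
The scaling function is \emph{orthogonal} if these shifts are orthonormal.
\end{definition}

For any $\phi\in L^2(\Q_p)$, conditions (d) and (e) define the spaces
$$
V_j=\overline{\spn}\,\{\phi(p^{-j}\cdot-a):a\in I_p\},\qquad j\in\Z,
$$
and $\phi$ \emph{generates a MRA} when they satisfy (a)--(c). The function
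$\one_{B_0}$ is an orthogonal scaling function. It generates the
\emph{Haar MRA}, whose space $V_j^H$ consists of the square integrable
functions constant on the cosets of $B_{-j}$.

From now on $\phi\in L^2(\Q_p)$ and $\supp\phi\subset B_N$, where $N\ge0$.
We put
$$
n=p^N,\qquad (Tf)(x)=f\Big(x-\frac1n\Big),\qquad
U=\spn\{\phi,T\phi,\dots,T^{n-1}\phi\}.
$$
Since $1/n\in B_N$, we have $T\one_{B_N}=\one_{B_N}$, and all functions in
$U$ are supported in $B_N$.

\begin{lemma}\label{blocks}
For $c\in p^{-N}I_p$ let $U_c=\{u(\cdot-c):u\in U\}\subset L^2(c+B_N)$.
Then
$$
V_0=\bigoplus_{c\in p^{-N}I_p}U_c\qquad\text{(orthogonal sum)}.
$$
\end{lemma}

\begin{proof}
The numbers $na$, $a\in I_p$, are exactly the sums $k+b$ with
$k\in\{0,\dots,n-1\}$ and $b\in I_p$. So the generators of $V_0$ are
exactly the functions $(T^k\phi)(\cdot-c)$ with $0\le k<n$ and
$c\in p^{-N}I_p$. The discs $c+B_N$ are pairwise disjoint.
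\end{proof}

The next statement is the identity~\eqref{unity}.

\begin{proposition}\label{key}
If $\phi$ generates a MRA, then $\one_{B_N}\in U$.
\end{proposition}

\begin{proof}
Let $\delta=\dist(\one_{B_N},U)$ and $j\ge0$. The disc $B_{N+j}$ is the
union of $p^j$ of the discs $c+B_N$. By Lemma~\ref{blocks}, best
approximation from $V_0$ is carried out on each disc separately, so
$$
\dist(\one_{B_{N+j}},V_0)^2=p^j\delta^2 .
$$
The map $f\mapsto f(p^{-j}\cdot)$ takes $\one_{B_{N+j}}$ to $\one_{B_N}$
and $V_0$ onto $V_j$, and it divides squared norms by $p^j$. Therefore
$\dist(\one_{B_N},V_j)=\delta$ for all $j\ge0$. Axioms (a) and (b) force
$\delta=0$, and $U$ is closed because it is finite-dimensional.
\end{proof}

\section{Refinable functions}

A function $\phi$ is \emph{refinable} if
\begin{equation}\label{ref}
\phi=\sum_{a\in I_p}\alpha_a\,\phi(p^{-1}\cdot-a)
\end{equation}
in $L^2(\Q_p)$ for some $\alpha_a\in\C$. As $\supp\phi\subset B_N$, the
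function $\widehat\phi$ is constant on the cosets of $B_{-N}$. Thus
$$
S=\{\xi\in\Q_p:\widehat\phi(\xi)\ne0\}
$$
is a union of such cosets.

\begin{theorem}\label{crit}
A function $\phi\in L^2(\Q_p)$ supported in $B_N$, $N\ge0$, generates a MRA
if and only if

{\rm(1)} $\phi$ is refinable;

{\rm(2)} $S$ consists of at most $p^N$ cosets of $B_{-N}$, that is, $S$ has
measure at most $1$;

{\rm(3)} $\widehat\phi(0)\ne0$.

\noindent
In this case $\phi\in\cD$, and
\begin{equation}\label{Vj}
V_j=\{f\in L^2(\Q_p):\ \widehat f=0\text{ a.e. outside }p^{-j}S\},
\qquad j\in\Z.
\end{equation}
\end{theorem}

\begin{proof}
On the Fourier side $T$ is multiplication by $z(\xi)=\chi_p(\xi/n)$. Note
that $z(\xi)=z(\eta)$ if and only if $\xi$ and $\eta$ lie in the same coset
of $B_{-N}$.

Suppose that $\phi$ generates a MRA. The function $\phi(p\,\cdot)$ lies in
$V_{-1}\subset V_0$ and has compact support. By Lemma~\ref{blocks} it lies
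in the sum of finitely many $U_c$, which gives~\eqref{ref} with a finite
sum. By Proposition~\ref{key}, $\one_{B_N}=Q(T)\phi$ for a polynomial
$Q\ne0$ of degree less than $n$. Integration gives
$n=Q(1)\widehat\phi(0)$, whence~(3). Applying $T-1$ we get
$(T-1)Q(T)\phi=0$, that is,
$$
(z-1)\,Q(z)=0\quad\text{on } S.
$$
So $z$ takes at most $n$ values on $S$, which is~(2).

Conversely, assume (1)--(3), and let $D$ be one of the cosets forming $S$.
By~(2) and Lagrange interpolation, there is a polynomial $P$ of degree less
than $n$ with $P(z)\widehat\phi=\one_D$. The function $u=P(T)\phi$ lies
in~$U$, so $V_0$ contains $u(\cdot-c)$ for all $c\in p^{-N}I_p$. The
Fourier transforms $\chi_p(c\xi)\one_D(\xi)$ of these functions form a
basis of $L^2(D)$. Hence the Fourier image of $V_0$ contains $L^2(S)$. It
is also contained in $L^2(S)$, since this is true of the generators. This
proves~\eqref{Vj} for $j=0$, and dilation gives it for all $j$.

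The axioms can now be read off from~\eqref{Vj}. By~(1) we have
$\phi\in V_1$, so $S\subset p^{-1}S$ up to a null set, and (a) holds.
By~(3) we have $B_{-N}\subset S$, so $B_{j-N}\subset p^{-j}S$, and (b)
holds. The measure of $p^{-j}S$ is at most $p^j$, which tends to $0$ as
$j\to-\infty$, so (c) holds. Finally, $S$ is bounded by~(2), so $\phi$ is
locally constant.
\end{proof}

\begin{remark}
If $\supp\widehat\phi\subset B_M$, $M\ge0$, then the points $l/p^M$,
$0\le l<p^{M+N}$, represent the cosets of $B_{-N}$ in $B_M$. Condition~(2)
then says that $\widehat\phi(l/p^M)\ne0$ for at most $p^N$ of these $l$.
This is the form of the criterion in~\cite[Theorem~3.11]{AES}, where
$\phi\in\cD$ and~(3) are assumed from the outset. Formula~\eqref{Vj} also
shows that each $V_j$ is invariant under all translations, which
is~\cite[Corollary~3.10]{AES}.
\end{remark}

\section{Orthogonal scaling functions}

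The following proof uses only Section~2.

\begin{theorem}\label{orth}
Every compactly supported orthogonal scaling function
$\phi\in L^2(\Q_p)$ is $1$-periodic, satisfies
$\supp\widehat\phi\subset B_0$, and generates the Haar MRA. In particular,
exactly one MRA is generated by an orthogonal scaling test function.
\end{theorem}

\begin{proof}
Choose $N\ge0$ with $\supp\phi\subset B_N$. The functions $T^k\phi$,
$0\le k<n$, form an orthonormal basis of $U$. They are supported in $B_N$,
so all the inner products $\langle\one_{B_N},T^k\phi\rangle$ are equal to
the same number $q=\int\overline\phi$. By Proposition~\ref{key},
$$
\one_{B_N}=q\,(1+T+\dots+T^{n-1})\phi ,
$$
and so $q\ne0$. Applying $T-1$ we obtain $T^n\phi=\phi$, that is,
$\phi(x-1)=\phi(x)$. Equivalently, $(\chi_p-1)\widehat\phi=0$. Thus
$\widehat\phi$ vanishes outside $B_0$, and $\phi$ is constant on the cosets
of $B_0$.

It follows that $U$ is contained in the space of functions supported in
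$B_N$ and constant on the cosets of $B_0$. Both spaces have dimension $n$,
so they coincide. Lemma~\ref{blocks} now gives $V_0=V_0^H$, and
$V_j=V_j^H$ for all $j$ by axiom~(d).
\end{proof}

Together with the description of the periodic case, which goes back
to~\cite{KSS}, this identifies the functions themselves.

\begin{corollary}
A compactly supported $\phi\in L^2(\Q_p)$ is an orthogonal scaling function
if and only if $|\widehat\phi|=\one_{B_0}$.
\end{corollary}

\begin{proof}
If $\phi$ is an orthogonal scaling function, then Theorem~\ref{orth} gives
$$
\int_{B_0}|\widehat\phi(\xi)|^2\chi_p(a\xi)\,d\xi
=\langle\phi(\cdot-a),\phi\rangle=\delta_{a0},\qquad a\in I_p.
$$
These are the Fourier coefficients of the constant $1$ on $B_0$, so
$|\widehat\phi|=\one_{B_0}$. Conversely, if $|\widehat\phi|=\one_{B_0}$,
then the functions $\chi_p(a\xi)\widehat\phi(\xi)$, $a\in I_p$, form an
orthonormal basis of $L^2(B_0)$. Hence the shifts $\phi(\cdot-a)$ form an
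orthonormal basis of $V_0^H$.
\end{proof}

\begin{remark}
Biorthogonality is enough for the proof of Theorem~\ref{orth}. Let $\phi$
be a scaling function, let $\widetilde\phi\in L^2(\Q_p)$, and suppose that
both are supported in $B_N$ and that
$\langle\phi(\cdot-a),\widetilde\phi(\cdot-b)\rangle=\delta_{ab}$ for
$a,b\in I_p$. Then $\dim U=n$, and the coefficients in~\eqref{unity} are
$q_k=\langle\one_{B_N},T^k\widetilde\phi\rangle$, which again do not depend
on $k$. So $\phi$ generates the Haar MRA. Compare the theorem of King and
Skopina~\cite{KS} on dual MRAs.
\end{remark}

\end{document}
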